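\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\X}{\boldsymbol X}
\newcommand{\Leb}{\mathcal L^d}

\begin{document}

\title{A short proof of Osgood regularity for DiPerna--Lions flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borrin and Nariyoshi recently proved that the regular Lagrangian flow of a vector field $\bb\in L^1((0,T);W^{1,1}_{\loc}(\R^d))$ satisfies
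\[
G(|\X_t(x)-\X_t(y)|)\le G(|\X_s(x)-\X_s(y)|)+\int_s^t\bigl(k(\tau,x)+k(\tau,y)\bigr)\,\dd\tau,
\]
with $G$ increasing, $G(0+)=-\infty$, and $k$ integrable. We give an elementary proof, based on the choice $G(r)=\sum_j\tanh(\alpha_j\log r)$, where the numbers $\alpha_j$ are read off from the modulus of integrability of $D\bb$. The integrability of $k$ follows from Tonelli's theorem; no maximal operator, covering lemma, Orlicz space, or regular variation is involved. A separate short argument, using the Hardy--Littlewood inequality, recovers their explicit moduli of continuity without the hypothesis of slow variation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

This note concerns the flow $\X_t(x)=\X(t,0,x)$ of the equation
\begin{equation}\label{flow}
\frac{\dd}{\dd t}\X_t(x)=\bb(t,\X_t(x)),\qquad \X_0(x)=x,
\end{equation}
for a vector field $\bb:(0,T)\times\R^d\to\R^d$ with the following properties.
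\begin{itemize}
\item Sobolev regularity:
\begin{equation}\label{regularity}
\bb\in L^1((0,T);W^{1,1}_{\loc}(\R^d)).
\end{equation}
\item Growth:
\begin{equation}\label{growth}
\frac{\bb}{1+|x|}\in L^1((0,T)\times\R^d)+L^1((0,T);L^\infty(\R^d)).
\end{equation}
\item Compressibility:
\begin{equation}\label{compressibility}
(\operatorname{div}\bb)_-\in L^1((0,T);L^\infty(\R^d)).
\end{equation}
\end{itemize}
By the theory of DiPerna and Lions \cite{DL} (see also \cite{A,CDL}), such a field has a unique regular Lagrangian flow. We ask how fast two of its trajectories can separate.

When $D\bb\in L^1_tL^p_x$ with $p>1$, Crippa and De Lellis \cite{CDL} obtained quantitative Lipschitz bounds for $\X_t$ outside sets of small measure. Bru\`e and Nguyen \cite{BrN} gave a pointwise version of these bounds, namely \eqref{osgood} below with $G=\log$. Both arguments need the maximal function of $D\bb$ to be integrable, which may fail when $p=1$.

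Borrin and Nariyoshi \cite{BN} discovered that the pointwise estimate survives at $p=1$ if the logarithm is replaced by a function adapted to $\bb$. They introduce a weighted maximal operator, prove a mean value inequality for it through Karamata's theory, and establish a Wiener-type bound in Orlicz spaces by a covering argument. They then build an admissible slowly varying weight, block by block, from a de la Vall\'ee Poussin function. Our purpose is to prove their theorem without any of this machinery.

\subsection{Statement of the main results}

The \emph{modulus of integrability} of $D\bb$ on a cylinder $(0,T)\times K$ is the function
\[
m_K(N)=\int_0^T\!\!\int_K\bigl(|D\bb(t,x)|-N\bigr)_+\,\dd x\,\dd t .
\]
If $D\bb$ is integrable on the cylinder, then $m_K(N)\to0$ as $N\to\infty$. The following is \cite[Theorem 1.1]{BN}, together with a formula for $G$ and an explicit bound for $k$.

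\begin{theorem}\label{main}
Let $\bb$ satisfy \eqref{regularity}--\eqref{compressibility}, and let $\X$ be its regular Lagrangian flow, with compressibility constant $L$. Given $R,\epsilon>0$, there exist
\begin{enumerate}
\item a measurable set $U\subset B_R$ with $\Leb(B_R\setminus U)<\epsilon/2$,
\item a number $\lambda=\lambda(R,\epsilon)>0$,
\item a continuous increasing function $G:(0,\infty)\to\R$ with $G(0+)=-\infty$, and
\item a nonnegative function $k\in L^1((0,T)\times U)$
\end{enumerate}
such that, for all $x,y\in U$ and $0\le s\le t\le T$,
\begin{equation}\label{osgood}
G(|\X_t(x)-\X_t(y)|)\le G(|\X_s(x)-\X_s(y)|)+\int_s^t\bigl(k(\tau,x)+k(\tau,y)\bigr)\,\dd\tau .
\end{equation}
More precisely, for any numbers $N_j\ge1$ with $m_{B_{R+\lambda}}(N_j)\le2^{-j}$, one can take
\begin{equation}\label{defG}
G(r)=\sum_{j=1}^\infty\tanh\Bigl(\frac{\log r}{2^jN_j}\Bigr)
\end{equation}
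and a function $k$ such that
\begin{equation}\label{boundk}
\|k\|_{L^1((0,T)\times U)}\le\kappa:=4^d\bigl(T\Leb(B_R)+2L\bigr).
\end{equation}

If $\bb\in L^1((0,T);L^\infty(\R^d))$, one can take $U=B_R$ and $\lambda=\int_0^T\|\bb(t,\cdot)\|_{L^\infty}\,\dd t$. If $\bb\in L^1((0,T);W^{1,1}(\R^d))$, one can take $U=B_R$ and $\lambda=\infty$.
\end{theorem}

Since $m_{B_{R+\lambda}}\le m_{B_{R+2\lambda}}$, the function $G$ can be chosen knowing only the modulus of integrability on $(0,T)\times B_{R+2\lambda}$, as asserted in \cite{BN}. As in that paper, $k$ is obtained by applying to $|D\bb|$ an operator determined by this modulus, and evaluating the result along the flow; see \eqref{defH} and \eqref{defk}.

\begin{corollary}[Lusin continuity]\label{lusin}
In the setting of Theorem \ref{main}, there is a set $\Omega\subset B_R$ with $\Leb(B_R\setminus\Omega)<\epsilon$ such that
\[
|\X_t(x)-\X_t(y)|\le G^{-1}\bigl(G(|x-y|)+4\kappa/\epsilon\bigr)\qquad\text{for all distinct }x,y\in\Omega\text{ and all }t\in[0,T].
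\]
\end{corollary}

The series \eqref{defG} is chosen for simplicity. When $D\bb$ lies in a prescribed Orlicz class, it may diverge more slowly than the function found in \cite[Lemma 3.2]{BN}, from which the H\"older, log-Lipschitz, and other moduli of \cite[Corollary 1.2]{BN} are computed. The next result, which is not used in the proof of Theorem \ref{main}, recovers that function. It does not require $z\Psi'(z)$ to be slowly varying.

\begin{proposition}\label{explicit}
Let $\bb$, $U$, and $\lambda$ be as in Theorem \ref{main}. Let $\Psi\in C^1([0,\infty))$ be nonnegative, increasing, and unbounded, with $z\Psi'(z)$ nonincreasing for large $z$. Suppose that
\begin{equation}\label{orlicz}
\int_0^T\!\!\int_{B_{R+\lambda}}|D\bb|\,\Psi\Bigl(\frac{|D\bb|}{n(t)}\Bigr)\,\dd x\,\dd t<\infty
\end{equation}
for some positive $n\in L^1(0,T)$, for example $n\equiv1$. Then \eqref{osgood} holds with $G(r)=-\frac1d\Psi(r^{-d})$ and some $k\in L^1((0,T)\times U)$.
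\end{proposition}

\subsection{A glimpse of the proof of Theorem \ref{main}}

Let $A_\rho$ denote averaging over balls of radius $\rho$. For $r=|x-y|$, the increment $|\bb(t,x)-\bb(t,y)|$ is controlled by the values of $\int_0^rA_\rho|D\bb|\,\dd\rho$ at $x$ and $y$. To differentiate a function $\varphi$ of the distance between two trajectories, we must multiply this integral by $\varphi'(r)$. If $\varphi$ is increasing and concave, then for every $N>0$,
\[
\varphi'(r)\int_0^rA_\rho|D\bb|\,\dd\rho\le N\,r\varphi'(r)+\int_0^\infty\varphi'(\rho)\,A_\rho(|D\bb|-N)_+\,\dd\rho .
\]
Take $\varphi(r)=\tanh(\alpha\log r)$ with $0<\alpha\le1/2$. The last term does not depend on $r$, and its $L^1$ norm is $2\|(|D\bb|-N)_+\|_{L^1}$ for every $\alpha$. The other term is at most $N\alpha$. Both are therefore as small as we like, if we choose first $N$ large and then $\alpha$ small. Yet $\varphi(0+)=-1$ in all cases. Summing infinitely many such profiles gives $G(0+)=-\infty$ at a finite total cost.

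\begin{remark}[Earlier work]
The closest argument is Jabin's proof of compactness for flows of $W^{1,1}$ fields \cite[Lemma 3.1 and Theorem 4.1]{J}. We take three ideas from it: using a potential estimate in place of the maximal function, splitting $|D\bb|$ at a height $N$, and moving a decreasing weight inside the potential before exchanging the integrals. Jabin applies them to $\log(1+r/\delta)$ and obtains a bound of order $o(|\log\delta|)$, integrated over initial points, at each scale $\delta$. What we add is the use of bounded profiles and their summation, which gives one pointwise inequality valid at all scales.

That inequality, \eqref{pointwise} below, is a local form of the condition assumed by Li and Luo \cite{LL}; see also \cite{DPF}. The fact that $W^{1,1}$ fields satisfy it is due to \cite{BN}. Its integration along pairs of trajectories follows \cite{BrN,BN}.
\end{remark}

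\subsection{Structure of the paper}

Section \ref{sec:lemmas} contains two lemmas on averages, and Section \ref{sec:proof} deduces Theorem \ref{main} and Corollary \ref{lusin} from them. Proposition \ref{explicit} is proved in Section \ref{sec:explicit}.

\subsection{Some notation}

Balls are closed, $B_r=B_r(0)$, and $B_\infty=\R^d$. For $f\ge0$ we write
\[
A_\rho f(x)=\fint_{B_\rho(x)}f(z)\,\dd z .
\]
On functions of $(t,x)$, this operator acts in $x$ only. By Tonelli's theorem, $\|A_\rho f\|_{L^1}=\|f\|_{L^1}$.

We set $G(0)=-\infty$. The flow is determined only for almost every initial point, so we allow $k$ to equal $+\infty$ on a null set. The right-hand side of \eqref{osgood} is read as $+\infty$ when the integral is infinite.

\section{The two lemmas}\label{sec:lemmas}

\subsection{The mean value inequality}

The first lemma is a form of the classical potential estimate; compare \cite[Lemma 7.16]{GT}.

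\begin{lemma}\label{meanvalue}
Let $K$ be a ball or $\R^d$, let $u\in W^{1,1}_{\loc}(\R^d;\R^d)$, and set $f=|Du|\mathbf 1_K$. If $x,y\in K$ are Lebesgue points of $u$ and $r=|x-y|>0$, then
\[
|u(x)-u(y)|\le4^d\int_0^r\bigl(A_\rho f(x)+A_\rho f(y)\bigr)\,\dd\rho .
\]
\end{lemma}

\begin{proof}
Choose a ball $S\subset K$ of radius $r/4$ containing $(x+y)/2$. (If $K$ is a ball, shrink it by a homothety centered at that point.) Then $S\subset B_r(x)\cap B_r(y)$. For $0<\theta\le1$, the ball $S_\theta=x+\theta(S-x)$ has radius $\theta r/4$ and lies in $K\cap B_{\theta r}(x)$. Set
\[
v(\theta)=\fint_{S_\theta}u=\fint_Su(x+\theta(z-x))\,\dd z .
\]
Differentiating under the integral sign, which is justified by mollifying $u$, we find that $v\in C^1((0,1])$ and
\[
|v'(\theta)|\le r\fint_{S_\theta}|Du|\le4^d\,r\,A_{\theta r}f(x).
\]
Since $x$ is a Lebesgue point, $v(0+)=u(x)$. Hence $|u(x)-\fint_Su|\le4^d\int_0^rA_\rho f(x)\,\dd\rho$. The same bound holds at $y$, and the triangle inequality concludes the proof.
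\end{proof}

\subsection{The integrability bound and the Osgood condition}

The second lemma takes the place of \cite[Lemmas 2.2, 2.3, and 3.3]{BN}.

\begin{lemma}\label{key}
Let $0\le f\in L^1((0,T)\times\R^d)$, and let $N_j\ge1$ satisfy $\|(f-N_j)_+\|_{L^1}\le2^{-j}$ for $j\ge1$. Then \eqref{defG} defines an increasing $C^1$ bijection $G:(0,\infty)\to\R$, and there is $H\ge0$ with $\|H\|_{L^1((0,T)\times\R^d)}\le2$ such that
\begin{equation}\label{keyineq}
G'(r)\int_0^rA_\rho f(t,x)\,\dd\rho\le1+H(t,x)\qquad\text{for all }r>0\text{ and all }(t,x).
\end{equation}
\end{lemma}

\begin{proof}
Put $f_j=(f-N_j)_+$, $\alpha_j=2^{-j}/N_j$, and
\[
\varphi_j(r)=\tanh(\alpha_j\log r)=1-\frac{2}{1+r^{2\alpha_j}} .
\]
This function increases from $-1$ to $1$, vanishes at $r=1$, and satisfies $r\varphi_j'(r)\le\alpha_j$. It is concave, because it is an increasing concave function of $r^{2\alpha_j}$ and $2\alpha_j\le1$.

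As $\sum_j\alpha_j\le1$, the series $G=\sum_j\varphi_j$ converges in $C^1_{\loc}(0,\infty)$. By monotone convergence, $G(0+)=\sum_j(-1)=-\infty$, and likewise $G(\infty)=\infty$.

Since $f\le N_j+f_j$, and $\varphi_j'(r)\le\varphi_j'(\rho)$ for $\rho\le r$,
\[
\varphi_j'(r)\int_0^rA_\rho f\,\dd\rho\le N_j\alpha_j+\int_0^\infty\varphi_j'(\rho)\,A_\rho f_j\,\dd\rho .
\]
Summing over $j$ and using $\sum_jN_j\alpha_j=1$, we obtain \eqref{keyineq} with
\begin{equation}\label{defH}
H=\sum_{j=1}^\infty\int_0^\infty\varphi_j'(\rho)\,A_\rho f_j\,\dd\rho .
\end{equation}
Finally, $\int_0^\infty\varphi_j'=2$, so Tonelli's theorem gives $\|H\|_{L^1}=2\sum_j\|f_j\|_{L^1}\le2$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We fix a Borel representative of $\bb$ and recall the notion of flow.

\begin{definition}[Regular Lagrangian flow]\label{rlf}
A measurable map $\X:[0,T]\times\R^d\to\R^d$ is a regular Lagrangian flow of $\bb$, with compressibility constant $L$, if
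\begin{enumerate}
\item for almost every $x$, the curve $t\mapsto\X_t(x)$ is an absolutely continuous solution of \eqref{flow} on $[0,T]$;
\item $(\X_t)_\#\Leb\le L\Leb$ for every $t\in[0,T]$.
\end{enumerate}
\end{definition}

\begin{remark}
In \cite{BN}, condition (1) appears in renormalized form: $t\mapsto\X_t$ is continuous locally in measure, and $\partial_t\beta(\X)=\nabla\beta(\X)\cdot\bb(t,\X)$ weakly for all $\beta\in C^1$ with $|\nabla\beta(z)|\le C/(1+|z|)$. This implies (1). Indeed, the right-hand side is integrable on every $(0,T)\times B_R$ by \eqref{growth} and (2), so $\beta(\X)$ has a version that is absolutely continuous in $t$ for almost every $x$. Apply this to $\beta_0=\log\sqrt{1+|z|^2}$ and $\beta_i=z_i/\sqrt{1+|z|^2}$, and use the chain rule on $z_i=e^{\beta_0}\beta_i$. We always work with this version of $\X$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
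\textit{Step 1: localization.} Let $E\subset B_R$ be a set of full measure whose points satisfy condition (1) of Definition \ref{rlf}. Their trajectories are continuous on $[0,T]$, hence bounded. Thus the measurable set
\[
U=\{x\in E:\ |\X_t(x)|\le R+\lambda\text{ for all }t\in[0,T]\}
\]
increases to $E$ as $\lambda\to\infty$, and we fix $\lambda$ so that $\Leb(B_R\setminus U)<\epsilon/2$. In the two special cases of the theorem, we take instead $U=B_R$ and the stated value of $\lambda$. In every case, trajectories starting in $U\cap E$ remain in $K=B_{R+\lambda}$, and $f=|D\bb|\mathbf 1_K$ belongs to $L^1((0,T)\times\R^d)$.

\smallskip
\textit{Step 2: definition of $k$.} Let $G$ and $H$ be given by Lemma \ref{key}. Outside a Borel null set of pairs $(t,x)$, the field $\bb(t,\cdot)$ is in $W^{1,1}_{\loc}$ with gradient $D\bb(t,\cdot)$ and has $x$ as a Lebesgue point. Redefine $H=+\infty$ on that null set, and put $h=4^d(1+H)$. By Lemma \ref{meanvalue} and \eqref{keyineq},
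\begin{equation}\label{pointwise}
G'(|x-y|)\,|\bb(t,x)-\bb(t,y)|\le h(t,x)+h(t,y)
\end{equation}
for all $t\in(0,T)$ and all distinct $x,y\in K$. Define
\begin{equation}\label{defk}
k(t,x)=h(t,\X_t(x)).
\end{equation}
Condition (2) of Definition \ref{rlf} and $\|H\|_{L^1}\le2$ give \eqref{boundk}. In particular, almost every $x\in U$ belongs to $E$ and satisfies $\int_0^Tk(\tau,x)\,\dd\tau<\infty$. Call such points \emph{good}, and reset $k(\cdot,x)\equiv+\infty$ at all the others.

\smallskip
\textit{Step 3: integration.} Inequality \eqref{osgood} is trivial unless $x$ and $y$ are good and distinct. In that case, $r(\tau)=|\X_\tau(x)-\X_\tau(y)|$ is absolutely continuous and $r(0)>0$. On any interval $[s,t]$ where $r$ does not vanish, the chain rule, \eqref{flow}, and \eqref{pointwise} yield
\begin{equation}\label{twosided}
|G(r(t))-G(r(s))|\le\int_s^t\bigl(k(\tau,x)+k(\tau,y)\bigr)\,\dd\tau .
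\end{equation}
If $r$ had a first zero $t_0$, then taking $s=0$ and $t\uparrow t_0$ would contradict $G(0+)=-\infty$. Hence \eqref{twosided} holds for all $0\le s\le t\le T$, which proves \eqref{osgood}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lusin}]
Let $\Omega=\{x\in U:\int_0^Tk(\tau,x)\,\dd\tau\le2\kappa/\epsilon\}$. By \eqref{boundk} and Chebyshev's inequality, $\Leb(U\setminus\Omega)\le\epsilon/2$. Now apply \eqref{osgood} with $s=0$.
\end{proof}

\section{Explicit moduli of continuity}\label{sec:explicit}

In this section only, we use the maximal function $\operatorname Mf=\sup_{\rho>0}A_\rho f$. We need the Hardy--Littlewood inequality in the form given in \cite[Chapter I, \S1]{S}: for $0\le f\in L^1(\R^d)$ and $\ell>0$,
\begin{equation}\label{HL}
\Leb(\{\operatorname Mf>\ell\})\le\frac{C_d}{\ell}\int_{\{f>\ell/2\}}f\,\dd x .
\end{equation}

\begin{proof}[Proof of Proposition \ref{explicit}]
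Let $f=|D\bb|\mathbf 1_{B_{R+\lambda}}$. The function $G(r)=-\frac1d\Psi(r^{-d})$ is $C^1$ and increasing, and $G(0+)=-\infty$. It suffices to prove \eqref{keyineq} for almost every $t$, with some $H\in L^1((0,T)\times\R^d)$ and with $1$ replaced by an integrable function of $t$. Steps 2 and 3 of the proof of Theorem \ref{main} then apply as before.

Set
\[
w(z)=\sup_{\sigma\ge z}\sigma\Psi'(\sigma),\qquad W(\sigma)=w(\sqrt\sigma)+2w(0)\,\sigma^{-1/(4d)} .
\]
Both functions are finite and nonincreasing on $(0,\infty)$, $w(0)<\infty$, and $rG'(r)\le w(r^{-d})$. Since $w(z)=z\Psi'(z)$ for large $z$, there is a constant $C=C(d,\Psi)$ such that
\begin{equation}\label{Wbounds}
\int_0^1W(\sigma)\,\dd\sigma\le C,\qquad\int_1^zW(\sigma)\,\frac{\dd\sigma}{\sigma}\le C+2\Psi(z)\quad\text{for }z\ge1 .
\end{equation}
Let $a(t)=2n(t)+\|f(t,\cdot)\|_{L^1}/\Leb(B_1)$, so that $a\in L^1(0,T)$. We fix $t$ with $a(t)<\infty$ and omit it from the notation.

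\smallskip
\textit{Step 1: the pointwise bound.} Let $\mu=\operatorname Mf(x)/a$, and suppose that $0<\mu<\infty$. Then
\[
A_\rho f(x)\le a\min\{\mu,\rho^{-d}\}\le a\,\mu^{1-1/(2d)}\rho^{-1/2}.
\]
If $r^{-d}\ge\sqrt\mu$, the first bound shows that $G'(r)\int_0^rA_\rho f(x)\,\dd\rho\le a\mu\,w(\sqrt\mu)$. Otherwise $r^{-1/2}<\mu^{1/(4d)}$, and the second bound shows that the same quantity is at most $2w(0)\,a\,\mu^{1-1/(4d)}$. In either case,
\[
G'(r)\int_0^rA_\rho f(x)\,\dd\rho\le a\mu W(\mu)\le a\int_0^\mu W(\sigma)\,\dd\sigma\le Ca+H(x),
\]
where
\[
H(x)=a\int_1^\infty W(\sigma)\,\mathbf 1_{\{\operatorname Mf(x)>a\sigma\}}\,\dd\sigma .
\]
The bound by $Ca+H(x)$ is trivial if $\mu=0$, and also if $\mu=\infty$, since then $H(x)=\infty$.

\smallskip
\textit{Step 2: integrability.} By \eqref{HL}, the inequality $a\ge2n$, Tonelli's theorem, and \eqref{Wbounds},
\[
\int_{\R^d}H\,\dd x\le C_d\int_1^\infty\frac{W(\sigma)}{\sigma}\int_{\{f>n\sigma\}}f\,\dd x\,\dd\sigma\le C_d\int_{\R^d}f\,\bigl(C+2\Psi(f/n)\bigr)\,\dd x .
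\]
The right-hand side is integrable in $t$ by \eqref{orlicz}.
\end{proof}

\begin{remark}
The integrability hypothesis in \cite[Assumption 3.1]{BN} is phrased through the space $L^1_tL^{\Phi_0}_x$, where $\Phi_0$ is a Young function with $z\Psi(z)\le C_0(1+\Phi_0(z))$. If $f$ belongs to this space, then \eqref{orlicz} holds with $n(t)=1+\|f(t,\cdot)\|_{L^{\Phi_0}}$ (Luxemburg norm). Indeed, $\int\Phi_0(f/n)\,\dd x\le1$, and separating $\{f\le n\}$ from $\{f>n\}$ gives
\[
\int_{\R^d}f\,\Psi(f/n)\,\dd x\le\bigl(\Psi(1)+C_0\bigr)\|f(t,\cdot)\|_{L^1}+C_0\,n(t).
\]
\end{remark}

\end{document}
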